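\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{color}
\usepackage[sc]{mathpazo}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\tdef}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\horiz}{\begin{center}\rule{0.3\textwidth}{0.5pt}\end{center}}
\newcommand{\at}{{\bullet}}
\newcommand{\free}{\operatorname{free}}

\title{A short proof of the bijection between 3-connected planar linear normal $\lambda$-terms and bipartite planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zeilberger and Reed (2019) conjectured that there are as many 3-connected planar linear normal $\lambda$-terms with $n$ variables as rooted bipartite planar maps with $n-2$ edges. Fang (2022) proved this by characterizing such terms, encoding them by degree trees, and applying an earlier bijection between degree trees and maps. We give a short proof from the definitions. Three edge-disjoint walks settle the connectivity condition, and removing the first argument of the head variable then decomposes a term exactly as removing the root edge decomposes a map. The resulting bijection has a direct description and keeps track of all face degrees.
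\end{abstract}

\horiz

Several families of linear $\lambda$-terms are counted by maps. Bodini, Gardy and Jacquot \cite{BGJ} matched linear terms with cubic maps, and Zeilberger and Giorgetti \cite{ZG} matched planar linear normal terms with planar maps. Zeilberger and Reed \cite{ZR} then conjectured that the 3-connected terms of the latter family are counted by bipartite planar maps. By a formula of Tutte \cite{Tutte63}, the number of such maps with $m \geq 1$ edges is
\[
  \frac{3 \cdot 2^{m-1}}{(m+1)(m+2)} \binom{2m}{m}.
\]
The conjecture was established by Fang in the following form.

\begin{thm}[\cite{Fang23}] \label{thm:main}
  For every $n \geq 2$, the 3-connected planar linear normal $\lambda$-terms with $n$ variables are in bijection with the rooted bipartite planar maps with $n-2$ edges.
\end{thm}

Fang's proof, the only one we know of, has three stages. The first proves a characterization of 3-connected terms found by Grygiel and Yu \cite{GY}. It goes through 2-connectedness, then through a nested case analysis on the types and positions of two deleted edges. The second stage converts the terms into degree trees. The third is imported from \cite{Fang21}, where degree trees and bipartite maps are related by two exploration procedures, shown to be well defined and mutually inverse.

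Our proof has two steps and relies on no outside result. To obtain the characterization, we look at one side of a cut instead of its edges: a highest node on that side yields three edge-disjoint walks across the cut. We then observe that the terms so characterized already obey the root-edge decomposition of bipartite maps, provided that an application is split at its \emph{first} argument, and not at its last as the syntax suggests. Degree trees and the exploration procedures are thus not needed.

Root-edge deletion is due to Tutte \cite{Tutte68}, and it also underlies the exploration in \cite{Fang21}. The idea of reproducing it on $\lambda$-terms comes from \cite{ZG}, where other operations are used to treat general planar maps. Biane and Fang \cite{BF} recently matched the decomposition of bipartite maps with one of greedy Tamari intervals. What we add is the argument with three walks and the decomposition of 3-connected terms. The separate results of \cite{Fang23} on terms of lower connectivity are not discussed here.

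Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:chara} proves the characterization. In Section~\ref{sec:bij} we prove Theorem~\ref{thm:main}, then describe the bijection without recursion and list the statistics that it transfers.

\section{Preliminaries} \label{sec:prelim}

A \tdef{$\lambda$-term} is an \tdef{atom} (an occurrence of a variable), an \tdef{application} $A\,B$, or an \tdef{abstraction} $\lambda x.A$, and is taken up to renaming of bound variables. It is \tdef{linear} if it is closed and every abstraction binds exactly one atom, so that its number of variables is its number of atoms. It is \tdef{normal} if it contains no application $A\,B$ with $A$ an abstraction. It is \tdef{planar} if every abstraction binds the rightmost free atom of its body, as in $\lambda x.\lambda y.\lambda z.\,x\,(y\,z)$. This is the convention of \cite{Fang23, ZR}: when the syntax tree is read with right sub-trees first, abstractions and their atoms match like parentheses.

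From now on, a \tdef{term} is a normal $\lambda$-term, not necessarily closed, in which every abstraction binds the rightmost free atom of its body and no other. The closed terms are exactly the planar linear normal $\lambda$-terms. Names are then superfluous, so we write $\at$ for any atom and $\lambda^j$ for $j$ consecutive abstractions. We write $\free(S)$ for the number of free atoms of $S$. With application associating to the left, normality gives every term a unique expression
\begin{equation} \label{eq:hnf}
  S = \lambda^j(\at\, S_1 \cdots S_m), \qquad j, m \geq 0,
\end{equation}
and $\free(S) = 1 + \sum_i \free(S_i) - j$. The displayed atom is the \tdef{head} of $S$, and it is free when $j = 0$. Hence a closed term starts with an abstraction, and \emph{in any application $A\,B$ the term $A$ has a free atom}.

Let $t$ be a closed term with at least two atoms. Its \tdef{diagram} is the graph whose \tdef{nodes} are the applications and abstractions of $t$. It has the edges of the syntax tree between these nodes and, for each atom, a \tdef{binding edge} from the parent of the atom to its binder. The root $r$, which we picture at the top, has degree $2$. The term $t$ is \tdef{3-connected} if no pair of edges disconnects the diagram when deleted, apart from the pair at $r$. For a set $X$ of nodes, let $\partial X$ be the set of edges with exactly one end in $X$. Since the diagram has more than two edges, $t$ is 3-connected if and only if every non-empty proper set of nodes $X$ satisfies
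\[
  |\partial X| \geq 3 \quad \text{or} \quad \partial X = \partial\{r\}.
\]

A \tdef{planar map} is a connected graph, possibly with multiple edges, drawn in the plane without crossings and taken up to deformation. All our maps are \tdef{rooted} at a corner of the outer face, whose vertex is the \tdef{root vertex}. The \tdef{contour} is the clockwise walk around the map that starts and ends at the root corner, and its first edge is the \tdef{root edge}. The \tdef{degree} of a face is the length of the walk along its boundary. A map is \tdef{bipartite} if its vertices have a proper coloring in black and white, in which case all face degrees are even. We include the map with one vertex and no edge, and denote it by $\at$ as well.

\section{Characterization of 3-connected terms} \label{sec:chara}

\begin{defn}
  A term is \tdef{tight} if each of its sub-terms, itself included, is an atom or has the form $\lambda^j(A\,B)$ with $0 \leq j < \free(B)$.
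\end{defn}

A tight term has at least one free atom. Listing the sub-terms of \eqref{eq:hnf}, we therefore see that the tight terms other than $\at$ are the terms
\begin{equation} \label{eq:tight}
  \lambda^j(\at\, S_1 \cdots S_m) \quad \text{with } m \geq 1, \text{ all } S_i \text{ tight, and } 0 \leq j < \free(S_m).
\end{equation}
The next statement is the characterization of Grygiel and Yu in our notation.

\begin{prop}[See \cite{GY, Fang23}] \label{prop:chara}
  A closed term $t$ with at least two atoms is 3-connected if and only if $t = \lambda^{k+1}(\at\, S)$, where $S$ is tight and $k = \free(S)$.
\end{prop}
\begin{proof}
  Let $t$ be 3-connected. Consider any sub-term $\lambda^j(A\,B)$ such that $k = \free(B)$ is at most $j$. The free atoms of $B$ are bound by the $k$ abstractions just above the application. Let $X$ consist of these $k$ abstractions, the application, and the nodes of $B$. As $A$ has a free atom, which is bound above $X$, we have $r \notin X$. Now $\partial X$ has only two edges, the tree edge above $X$ and the edge from the application towards $A$. Both must be incident to $r$. Thus $X$ begins just below $r$ and $A$ is the atom bound by $r$, that is, $t = \lambda^{k+1}(\at\, B)$.

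  This applies to $t$ itself, as it is closed, so $t = \lambda^{k+1}(\at\, S)$ with $k = \free(S)$. It also shows that every sub-term $\lambda^j(A\,B)$ of $S$ has $j < \free(B)$. The only other possible sub-terms are atoms and $\lambda \at$, and the edge above $\lambda \at$ would be a bridge. Hence $S$ is tight.

  Conversely, let $t = \lambda^{k+1}(\at\, S)$ with $S$ tight, and let $a$ be the node of the application $\at\, S$. The binding edge of $r$ joins $r$ to $a$. Take a non-empty proper set of nodes $X$. Passing to the complement if necessary, we assume that $a \notin X$. We may also assume that $X \neq \{r\}$. Choose $v \in X \setminus \{r\}$ of minimal depth. The sub-term at $v$ has the form $\lambda^j(A\,B)$, and we call $w$ the node of its application $A\,B$. To prove $|\partial X| \geq 3$, it suffices to find three edge-disjoint walks from $X$ to its complement.
  \begin{itemize}
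  \item \textbf{Case $w \notin X$.} Then $v$ is an abstraction, and the walks start at $v$. The first goes down the tree to $w$. The second takes the binding edge of $v$, arriving at or below $w$, and goes up the tree to $w$. The third goes up the tree to $r$ and takes the binding edge of $r$ to $a$.
  \item \textbf{Case $w \in X$.} Then $w \neq a$, so $v$ lies in $S$ and $j < \free(B)$. Hence each of $A$ and $B$ contains an atom that is free in $\lambda^j(A\,B)$. The binders of these two atoms are proper ancestors of $v$ other than $r$, so they are not in $X$. Two walks go down from $w$ towards these atoms and end with their binding edges. The third goes up the tree from $w$ to $a$. \qedhere
  \end{itemize}
\end{proof}

\section{Bijection from tight terms to bipartite maps and refined enumeration} \label{sec:bij}

We equip tight terms and bipartite maps with the same structure: a \tdef{size} $|P|$, a parameter $d(P)$, a product $P * Q$, and an operation $\gamma_j(P)$ for each $1 \leq j \leq d(P)$.

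\begin{defn} \label{defn:terms}
  For a tight term $P$, let $|P|$ be its number of atoms minus one, and let $d(P) = \free(P) - 1$.
  \begin{itemize}
  \item $P * Q$ is obtained from $Q$ by replacing its head $\at$ with $\at\, P$.
  \item $\gamma_j(P) = \lambda^j(\at\, P)$.
  \end{itemize}
\end{defn}

\begin{defn} \label{defn:maps}
  For a bipartite map $P$, let $|P|$ be its number of edges, and let $d(P)$ be half the degree of its outer face. Both operations add one edge, which becomes the root edge.
  \begin{itemize}
  \item $P * Q$ is obtained by drawing $P$ and $Q$ side by side and joining their root corners. The root vertex is that of $Q$.
  \item $\gamma_j(P)$ is obtained by joining the root corner to the corner reached after $2j-1$ steps of the contour, so as to enclose these steps in a new inner face of degree $2j$. The root vertex is unchanged.
  \end{itemize}
\end{defn}

In both families, $\at$ is the only element of size $0$, and $d(\at) = 0$. Counting atoms and free atoms in one family, and edges and contour steps in the other, gives the same four identities:
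\begin{equation} \label{eq:param}
  \begin{aligned}
    |P * Q| &= |P| + |Q| + 1, &\qquad d(P * Q) &= d(P) + d(Q) + 1, \\
    |\gamma_j(P)| &= |P| + 1, & d(\gamma_j(P)) &= d(P) + 1 - j.
  \end{aligned}
\end{equation}

\begin{prop} \label{prop:decomp}
  Each of the two families is closed under its operations. Every element other than $\at$ has exactly one expression as either $P * Q$ or $\gamma_j(P)$ with $1 \leq j \leq d(P)$.
\end{prop}
\begin{proof}
  \textbf{Terms.} We use \eqref{eq:tight}, by which $\gamma_j(P)$ is tight. The product $P * Q$ inserts $P$ as the first argument of the head of $Q$. If $Q \neq \at$, this changes neither the leading abstractions nor the last argument, and if $Q = \at$, it gives $\at\, P$. So $P * Q$ is tight. Now take $S$ as in \eqref{eq:tight}. If $m = 1$ and $j \geq 1$, its only expression is $\gamma_j(S_1)$, since $\lambda^j \at$ is not a tight term. Otherwise, its only expression is $S_1 * \lambda^j(\at\, S_2 \cdots S_m)$, in which the second factor is tight.

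  \textbf{Maps.} This is Tutte's classical argument. The new edge is a bridge in $P * Q$, and it joins the ends of a walk of odd length in $\gamma_j(P)$, so both maps are bipartite. Now delete the root edge $e$ of a bipartite map $M \neq \at$. If $e$ is a bridge, the only expression of $M$ is $P * Q$, where $P$ and $Q$ are the two components, rooted where $e$ was attached, and $Q$ contains the root vertex. Otherwise, $e$ separates the outer face from an inner face, of degree $2j$ say. The deletion leaves a map $P$ whose contour begins with the other $2j-1$ sides of that face. Hence $j \leq d(P)$, and the only expression of $M$ is $\gamma_j(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Proposition~\ref{prop:chara}, sending $\lambda^{k+1}(\at\, S)$ to $S$ is a bijection from 3-connected closed terms with $n$ atoms to tight terms of size $n-2$. Define $\Phi$ from tight terms to bipartite maps by
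  \[
    \Phi(\at) = \at, \qquad \Phi(P * Q) = \Phi(P) * \Phi(Q), \qquad \Phi(\gamma_j(P)) = \gamma_j(\Phi(P)).
  \]
  By Proposition~\ref{prop:decomp}, \eqref{eq:param} and induction on the size, $\Phi$ is well defined and preserves both the size and $d$. The same three rules, read from maps to terms, define its inverse.
\end{proof}

For example, the case $n = 4$ reads as follows.
\begin{center}
  \begin{tabular}{lll}
    3-connected term & expression of $S$ & map $\Phi(S)$ \\ \hline
    $\lambda x y z w.\, x\,(y\,z\,w)$ & $\at * (\at * \at)$ & two-edge path rooted at its middle \\
    $\lambda x y z w.\, x\,(y\,(z\,w))$ & $(\at * \at) * \at$ & two-edge path rooted at an end \\
    $\lambda x y z.\, x\,(\lambda w.\, y\,(z\,w))$ & $\gamma_1(\at * \at)$ & double edge
  \end{tabular}
\end{center}

The theorem is now proved. The bijection of \cite{Fang23} is moreover direct and transfers several statistics, and we finish by checking that neither feature is lost. The \tdef{B\"ohm tree} of a term \eqref{eq:hnf}, a standard notion \cite{Bar}, is here the plane tree whose root has label $j$ and carries the B\"ohm trees of $S_1, \ldots, S_m$ in contour order.

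\begin{prop} \label{prop:direct}
  For a tight term $S$, the map $\Phi(S)$ is obtained in one pass over the B\"ohm tree of $S$, treating children before parents. At each vertex with label $j \geq 1$, contract the edge to its last child, and from the corner that preceded this edge, draw a new edge enclosing the next $2j-1$ steps of the contour.
\end{prop}
\begin{proof}
  The case $S = \at$ is clear, so take $S$ as in \eqref{eq:tight}. By induction, the pass turns the $i$-th sub-tree into $M_i = \Phi(S_i)$. The edge to the parent does not interfere, as it is attached at the root corner of $M_i$, which stays in the outer face. Just before the root is treated, the map is therefore $M_1 * (\cdots * (M_m * \at))$. If $j = 0$, nothing more happens. If $j \geq 1$, then $2j - 1 < 2d(M_m)$, so the enclosed steps lie in $M_m$, and $M_m * \at$ is replaced by $\gamma_j(M_m)$. In both cases, the same expression with $S_i$ in place of $M_i$ equals $S$.
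\end{proof}

\begin{prop} \label{prop:stat}
  Let $t = \lambda^{k+1}(\at\, S)$ be 3-connected, and let $M = \Phi(S)$. Then $t$ begins with exactly $d(M) + 2$ abstractions. For each $j \geq 1$, the number of maximal chains of $j$ abstractions in $S$ equals the number of inner faces of degree $2j$ in $M$.
\end{prop}
\begin{proof}
  We have $k = \free(S) = d(M) + 1$. A product keeps the chains, or the inner faces, of its two factors and creates no other. The operation $\gamma_j$ adds one chain of length $j$, or one inner face of degree $2j$.
\end{proof}

\begin{rmk}
  Vertex colors can be followed too, by borrowing a re-rooting used in \cite{Fang21}. In the product of maps $P * Q$, first move the root corner of $P$ one step along the contour if $P \neq \at$. This move permutes bipartite maps and preserves their faces, so the proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:stat} are unchanged. Color root vertices black, except that the map $\at$ is white. Both operations then preserve all colors, except that the vertex of $Q = \at$ turns black in $P * Q$.

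  On the side of terms, associate with $S$ the arguments (right sub-terms) of all applications in $\at\, S$. The operation $\gamma_j$ adds one argument, which is an abstraction. The arguments for $P * Q$ are those for $P$ and for $Q$, with $Q$ itself replaced by $P * Q$. This replacement changes the kind of the argument only when $Q = \at$, where an atom becomes an application. By induction, under the modified bijection, white vertices count the applications in $t$ whose argument is an atom, and black vertices count those whose argument is an application.
\end{rmk}

\begin{thebibliography}{BGJ13}

\bibitem[Bar84]{Bar}
H.~P. Barendregt.
\newblock \emph{The Lambda Calculus: Its Syntax and Semantics}.
\newblock North-Holland, revised edition, 1984.

\bibitem[BF26]{BF}
P.~Biane and W.~Fang.
\newblock Decomposition of greedy Tamari intervals and bipartite planar maps.
\newblock arXiv:2607.01206, 2026.

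\bibitem[BGJ13]{BGJ}
O.~Bodini, D.~Gardy, and A.~Jacquot.
\newblock Asymptotics and random sampling for BCI and BCK lambda terms.
\newblock \emph{Theoret. Comput. Sci.}, 502:227--238, 2013.

\bibitem[Fan21]{Fang21}
W.~Fang.
\newblock Bijective link between Chapoton's new intervals and bipartite planar maps.
\newblock \emph{European J. Combin.}, 97, 2021. arXiv:2001.04723.

\bibitem[Fan23]{Fang23}
W.~Fang.
\newblock Bijections between planar maps and planar linear normal $\lambda$-terms with connectivity condition.
\newblock \emph{Adv. in Appl. Math.}, 148, 2023. arXiv:2202.03542.

\bibitem[GY20]{GY}
K.~Grygiel and G.-R. Yu.
\newblock Talk at the workshop Computational Logic and Applications, 2020, as reported in \cite{Fang23}.

\bibitem[Tut63]{Tutte63}
W.~T. Tutte.
\newblock A census of planar maps.
\newblock \emph{Canad. J. Math.}, 15:249--271, 1963.

\bibitem[Tut68]{Tutte68}
W.~T. Tutte.
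\newblock On the enumeration of planar maps.
\newblock \emph{Bull. Amer. Math. Soc.}, 74:64--74, 1968.

\bibitem[ZG15]{ZG}
N.~Zeilberger and A.~Giorgetti.
\newblock A correspondence between rooted planar maps and normal planar lambda terms.
\newblock \emph{Log. Methods Comput. Sci.}, 11(3:22):1--39, 2015.

\bibitem[ZR19]{ZR}
N.~Zeilberger and J.~Reed.
\newblock Higher connectivity in linear $\lambda$-terms as 3-valent graphs.
\newblock Talks at Computational Logic and Applications and at SYCO~5, 2019.

\end{thebibliography}

\end{document}
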